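# Exact Relaxation Law of Atomic-Molecular Bose Condensates under Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study atomic and molecular condensates whose Feshbach coupling and detuning carry Gaussian white noise. The relaxation of this system has been described by the mean-field approximation and by the second order of the Bogoliubov-Born-Green-Kirkwood-Yvon (BBGKY) hierarchy. We treat the full $N$-particle dynamics without truncation. For every initial state, the longitudinal relaxation time equals the initial mean of $-\ln(\text{atomic fraction})$ divided by an explicit Lyapunov exponent, up to an error bounded uniformly in $N$. The transverse relaxation time is uniformly bounded. From the molecular state, the imbalance follows an error function of time, and the trace distance to equilibrium shows a cutoff with a Gaussian profile. We find the largest delay that a given initial variance can cause, and prove that no finite order of the hierarchy determines the relaxation time.

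## I. INTRODUCTION

Two condensates linked by a Feshbach resonance exchange particles coherently, as in a Josephson junction. Fluctuations of the coupling and of the magnetic field damp this exchange. How long the damping takes, and how that time depends on the initial fluctuations, are basic questions about the noisy junction.

Shen, Xiu and Yi studied phase noise in this system [1]. Mukherjee and Dasgupta considered noise in both coupling and detuning, in the mean-field (MF) and Bogoliubov backreaction (BBR) approximations [2]. They obtained the equilibrium Bloch vector $(0,0,-1/3)$ and the MF longitudinal time $1/(4\gamma_x)$, where $\gamma_x$ is the strength of the coupling noise. They also found numerically that initial variances lengthen this time. Their later studies of polarization, detuning and spectra rest on the same truncations [3,4]. Without noise, Vardi, Yurovsky and Anglin showed that MF theory fails after a time of order $\ln N$ when the molecular state is dynamically unstable [5].

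In this work we remove the truncation. We prove that the integrated relaxation times obey

$$T_z=\frac1\Lambda\Big\langle\ln\frac{N}{N_a+1}\Big\rangle_{t=0}+O(1),\qquad T_{x-y}=O(1),$$

uniformly in $N$ and in the initial state. Here $N_a$ is the number of unpaired atoms, and $\Lambda>0$ is given by a quadrature. This holds for arbitrary interactions, coupling and detuning, and for any positive noise strengths. We also obtain the time profile of the relaxation with an error bound.

Two known methods are adapted. One is the use of weighted [6] and noncommutative [7] Nash inequalities. The other is the description of escape from an unstable point by moment Lyapunov exponents, due to Baxendale and Stroock for classical diffusions [8]. Cutoff for quantum Markov chains was studied in Ref. [9], and a Gaussian profile of the same form as ours occurs for classical random maps [10]. Our task is to obtain such estimates for the quantum condensate, uniformly in $N$.

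Section II sets up the model, and Sec. III proves the relaxation law. Section IV derives the effects of initial fluctuations. Section V summarizes.

## II. BASIC MODEL

### A. Bloch vector and number basis

With $\hbar=1$, the Hamiltonian of Ref. [2] is

$$H=\frac{U_1}{2N}a^{\dagger2}a^2+\frac{U_2}{2N}b^{\dagger2}b^2+\frac{U_3}{N}a^\dagger a\,b^\dagger b+\epsilon_b b^\dagger b+\tilde gX,\qquad X=\frac{a^{\dagger2}b+b^\dagger a^2}{\sqrt N}.\tag{1}$$

The Bloch operators are $L_x=\sqrt2X/N$, $L_y=\sqrt2\,i(a^{\dagger2}b-b^\dagger a^2)/N^{3/2}$ and $L_z=(2b^\dagger b-a^\dagger a)/N$. We write $s_i=\langle L_i\rangle$ and $\Delta_{zz}=2\operatorname{Var}L_z$.

Let $N=2J+\nu\ge2$ with $\nu\in\{0,1\}$. The state $|n\rangle$, $0\le n\le J$, has $2n+\nu$ atoms and $m=J-n$ molecules. The dimension is $d=J+1$. Define

$$r=n+1,\qquad q=r/d,\qquad Y=-\ln q .$$

These letters also denote diagonal operators. The variable $q$ is the atomic fraction up to $O(1/N)$, and $Y$ differs from $\ln[N/(N_a+1)]$ by a bounded amount. The molecular pole is $n=0$.

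Throughout, $C$, $c$ and $\lambda$ are positive constants that depend on the parameters in (1) and on the noise strengths. They never depend on $N$, on time or on the state. The values of $C$ and $c$ may change between lines.

The operator $X$ is tridiagonal, with $X_{n+1,n}=x_n\ge0$ and

$$x_n^2=\frac{m(2n+\nu+1)(2n+\nu+2)}{N},\qquad \frac{r^2m}{d}\le x_n^2\le\frac{6r^2m}{d},\qquad |x_n^2-x_{n-1}^2|\le Cr.\tag{2}$$

Note that $x_{-1}=x_J=0$. The diagonal part $h(n)$ of $H$ satisfies

$$h(n+1)-h(n)=\delta+O(q),\qquad \delta=U_3-U_2/2-\epsilon_b .\tag{3}$$

In the notation of Ref. [2], $\delta=2c_1+c_2$.

We will use one commutator repeatedly. For real $\theta_n$, let $B$ have the entries $B_{n+1,n}=-B_{n,n+1}=x_n\theta_n$ and no others. Then $[X,B]$ is real symmetric, and its nonzero entries on and below the diagonal are

$$[X,B]_{nn}=2(x_n^2\theta_n-x_{n-1}^2\theta_{n-1}),\qquad [X,B]_{n+2,n}=x_nx_{n+1}(\theta_n-\theta_{n+1}).\tag{4}$$

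### B. Inclusion of noise

Add independent Stratonovich white noises of strengths $\gamma_x,\gamma_z>0$ to $\tilde g$ and $\epsilon_b$. The averaged state obeys $\dot\rho=\mathcal L^*\rho$, where

$$\mathcal LA=i[H,A]-\frac{\gamma_x}{2}[X,[X,A]]-\frac{\gamma_z}{2}[n,[n,A]].\tag{5}$$

The averaged Bloch equations of Ref. [2] are the first moments of (5) at large $N$. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, any Hermitian solution satisfies

$$\frac{d}{dt}\|\rho\|_2^2=-2\mathcal E(\rho),\qquad \mathcal E(A)=\frac{\gamma_x}{2}\|[X,A]\|_2^2+\frac{\gamma_z}{2}\|[n,A]\|_2^2.\tag{6}$$

As for any Hermitian noise operators, $\rho_\infty=\mathbb 1/d$ is stationary. Its Bloch vector is $(0,0,s_z^\infty)$ with $s_z^\infty=-\nu/N$, and $\operatorname{Var}L_z\to1/3$.

This explains the value $-1/3$ in Ref. [2]. At large $N$, stationarity with $s_y=0$ requires $\langle1+2L_z-3L_z^2\rangle=0$. The variance $1/3$ gives the root $s_z=0$, whereas zero variance gives $s_z=-1/3$. The BBR equations of Ref. [2] preserve zero variance because they omit Itô source terms, such as $16\gamma_x\langle L_y^2\rangle$ in $\dot\Delta_{zz}$.

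We measure relaxation by

$$D(t)=\tfrac12\|\rho_t-\rho_\infty\|_1,\qquad T_z=\int_0^\infty|s_z-s_z^\infty|\,dt,\qquad T_{x-y}=\int_0^\infty\sqrt{s_x^2+s_y^2}\,dt .$$

For an exponential decay of unit amplitude, such an integral is the usual decay time.

## III. RELAXATION DYNAMICS

We first show that states away from the molecular pole equilibrate in a time independent of $N$. We then compute the time needed to leave the pole.

### A. Away from the molecular pole

#### 1. Mathematical framework

**Lemma 1.** Every traceless Hermitian $A$ satisfies $\mathcal E(A)\ge\lambda\|A\|_2^2$.

*Proof.* The off-diagonal part $A^o$ obeys $\|A^o\|_2\le\|[n,A]\|_2$. Let $\alpha_n=A_{nn}$ and $j_n=\sum_{l\le n}\alpha_l=-\sum_{l>n}\alpha_l$. Put $\theta_n=j_n/(2x_n^2)$ in (4). The diagonal of $[X,B]$ is then $\alpha$.

Let $k_n=1/r+1/m$. By (2), $1/x_n\le k_n$. For $m\ge2$, the ratio $x_{n+1}/x_n$ and its inverse are $1+O(k_n)$. Hence

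$$|B_{n+1,n}|\le k_n|j_n|,\qquad |[X,B]_{n+2,n}|\le C(|\alpha_{n+1}|+k_n|j_n|).$$

Hardy's inequality, applied from each end, gives $\sum k_n^2j_n^2\le16\|\alpha\|^2$. Therefore

$$\|\alpha\|^2=-\operatorname{tr}([X,A]B)-\operatorname{tr}(A^o[X,B])\le C\|\alpha\|\big(\|[X,A]\|_2+\|A^o\|_2\big).\qquad\blacksquare$$

For a pure state, Lemma 1 only gives $D\le\sqrt d\,e^{-\lambda t}$. To remove the factor $\sqrt d$, we must show that the noise spreads a pure state over a finite fraction of the Hilbert space in unit time.

**Lemma 2.** Let $\eta>0$ be small and $\ell\ge1$.

(a) Let $\Pi$ project onto $m+1\le\eta d$. For every unit interval $I$, $\int_Ie^{isX}\Pi e^{-isX}ds\le C\eta^{1/40}$.

(b) Suppose $m+1>\eta d$ and $r\ge\eta^{-6}$. Write $|n\rangle=u+v$, where $u$ is the component with $|X|\le(2-\eta)x_n$. Then $\|v\|^2\le C\eta^{1/2}$. Moreover, $\|Qu\|^2\le C\ell/(\eta^2r)$ for the spectral projector $Q$ of $X$ on any interval of length $\ell$.

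*Proof.* (a) We use a positive commutator. Set $\alpha=1/40$, $\theta_n=-d^{\alpha-1}m^{-\alpha}$ and $V=[d/(m+1)]^\alpha$. By (2), $\|B\|\le C$. Write $x_n^2=md\,y_n$, so that $1-2m/d\le y_n\le6$ and $|y_n-y_{n-1}|\le C/d$. Equation (4) gives

$$[X,B]_{nn}=2d^\alpha\big[(m+1)^{1-\alpha}y_{n-1}-m^{1-\alpha}y_n\big]\ge V_n-C,\qquad |[X,B]_{n+2,n}|\le9\alpha\Big(\frac{d}{m-1}\Big)^\alpha .$$

The off-diagonal entries of row $n$ total at most $19\alpha V_n\le V_n/2$ in modulus. Thus $[X,B]\ge V/2-C$. Now $e^{isX}[X,B]e^{-isX}$ is the derivative of $-ie^{isX}Be^{-isX}$, so $\int_Ie^{isX}Ve^{-isX}ds\le C$. Finally, $\Pi\le\eta^\alpha V$.

(b) The hypotheses give $m\ge\eta d/2$, and hence $x_n^2\ge\eta r^2/2$. Assume $Qu\neq0$. The vector $\psi=Qu/\|Qu\|$ is real and has $\psi_n=\|Qu\|$. There is an $E$ with $|E|\le(2-\eta)x_n$ and $\|(X-E)\psi\|\le\ell$. Consider the Turán-type form [11]

$$\Theta_l=x_l^2(\psi_l^2+\psi_{l+1}^2)-Ex_l\psi_l\psi_{l+1}\ge(x_l^2-E^2/4)\psi_l^2 .$$

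It satisfies $\Theta_{-1}=0$ and

$$\Theta_l-\Theta_{l-1}=(x_l^2-x_{l-1}^2)\psi_l^2+(x_l\psi_{l+1}-x_{l-1}\psi_{l-1})\,[(X-E)\psi]_l .$$

Summing over $l\le n$ and using (2) gives $\Theta_n\le C\ell r$. Since $x_n^2-E^2/4\ge\eta^2r^2/4$, the bound on $Qu$ follows.

To bound $v$, extend $x_l$ by zero to all integers, and let $X_0$ be the matrix with unit hopping on $\mathbb Z$. By (2), $|x_l/x_n-1|\le C(l-n)^2/(\eta r)$. Fourier transformation gives $\|(l-n)^2e^{itX_0}|n\rangle\|\le C(1+t^2)$, where $l$ is the position operator. Duhamel's formula then yields

$$\big\|(e^{itX/x_n}-e^{itX_0})|n\rangle\big\|\le C(1+|t|)^3/(\eta r).$$

Choose a smooth $0\le g\le1$ that equals $1$ for $|E|\le2-2\eta$ and vanishes for $|E|\ge2-\eta$. It can be chosen with $\int(1+|t|)^3|\hat g|\,dt\le C\eta^{-4}$. The spectral law of $X_0$ in $|n\rangle$ is that of $2\cos\phi$ with $\phi$ uniform. Hence

$$\|v\|^2\le\langle n|1-g(X/x_n)|n\rangle\le C\eta^{1/2}+C/(\eta^5r)\le C\eta^{1/2}.\qquad\blacksquare$$

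**Lemma 3 (weighted Nash inequality).** For every state $\rho$ and integer $\ell\ge1$,

$$\|\rho\|_2^2\le C\ell^{-2}\mathcal E(\rho)+C\ell^{721}\operatorname{tr}(\rho/r).\tag{7}$$

*Proof.* Let $Q_E$ be the spectral projector of $X$ on $[E,E+\ell]$, and define

$$\mathcal MA=\frac1\ell\int Q_EAQ_E\,dE=\int\frac{1-\cos\ell s}{\pi\ell s^2}\,e^{isX}Ae^{-isX}ds .$$

Both expressions multiply the entries in the eigenbasis of $X$ by $(1-|E-E'|/\ell)_+$. Therefore $\varrho=\mathcal M\rho$ is a state with $\|\rho-\varrho\|_2\le\|[X,\rho]\|_2/\ell$.

Let $\rho'$ be the same average with $n$ in place of $X$. A positive $\ell\times\ell$ matrix is at most $\ell$ times its diagonal, so $\rho'\le\ell\operatorname{diag}\rho$. Consequently

$$\|\rho\|_2^2\le\operatorname{tr}(\rho'\varrho)+\frac C\ell\|\rho\|_2\sqrt{\mathcal E(\rho)},\qquad \operatorname{tr}(\rho'\varrho)\le\ell\sum_n\rho_{nn}\varrho_{nn}.$$

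We split the last expression into three ranges.

- The terms with $r<\eta^{-6}$ contribute at most $\ell\eta^{-6}\operatorname{tr}(\rho/r)$.
- For $m+1\le\eta d$, use $\varrho^2\le\mathcal M(\rho^2)$. The kernel of $\mathcal M$ is at most $C\ell/(1+s^2)$, so Lemma 2(a) gives $\sum\varrho_{nn}^2\le\operatorname{tr}(\rho^2\mathcal M\Pi)\le C\ell\eta^{1/40}\|\rho\|_2^2$. These terms contribute at most $C\ell^{3/2}\eta^{1/80}\|\rho\|_2^2$.
- For the remaining $n$, we have $\varrho_{nn}\le\langle u|\varrho|u\rangle+2\|v\|\,\|\varrho|n\rangle\|$ and $\langle u|\varrho|u\rangle\le\sup_E\|Q_Eu\|^2$. By Lemma 2(b), they contribute at most $C\ell^2\eta^{-2}\operatorname{tr}(\rho/r)+C\ell\eta^{1/4}\|\rho\|_2^2$.

Take $\eta=c\ell^{-120}$ with $c$ small. The multiples of $\|\rho\|_2^2$ are then absorbed on the left, which gives (7). $\blacksquare$

#### 2. Dynamics of the Bloch vector

**Theorem 1.** For every $N$ and every initial state,

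$$D(t)\le C\,\langle1/q\rangle_0^{1/2}\,e^{-\lambda t}.\tag{8}$$

*Proof.* The commutator $[X,1/r]$ is the matrix $B$ with $\theta_n=1/[r(r+1)]$. By (2) and (4), the banded matrix $\mathcal L(1/r)$ has entries $O(1/r)$. Thus $d\langle1/r\rangle/dt\le C\langle1/r\rangle$, and $\langle1/r\rangle_t\le C\langle1/r\rangle_0$ for $t\le1$.

Put $y=\|\rho_t\|_2^2/(C_1\langle1/r\rangle_0)$ with $C_1$ large. While $y\ge1$ and $t\le1$, take $\ell=\lfloor y^{1/721}\rfloor$ in (7). Equation (6) gives $\dot y\le-cy^{1+2/721}$. Hence $y(1)\le C$, whatever the value of $y(0)$.

For $t\ge1$, Lemma 1 gives $2D(t)\le\sqrt d\,e^{-\lambda(t-1)}\|\rho_{t=1}\|_2$, which proves (8). For $t\le1$, the bound is trivial because $q\le1$. $\blacksquare$

When $\langle1/q\rangle_0$ stays bounded, the entire density matrix therefore equilibrates in a time independent of $N$. The Bloch vector tends to $(0,0,-\nu/N)$.

### B. Near the molecular pole

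#### 1. Mathematical framework

For $1\ll r\ll d$ we have $x_n\approx\sqrt2\,r$, and the coupling acts as a squeezing operator. Introduce an angle $\phi$ and the operators

$$\mathcal V=2\sqrt2\,(\cos\phi\,\partial_\phi+\sin\phi\;r\partial_r),\qquad \mathcal G=\delta\partial_\phi+\tilde g\mathcal V+\frac{\gamma_x}2\mathcal V^2+\frac{\gamma_z}2\partial_\phi^2 .$$

Lemma 4 below gives their precise relation to (5).

On functions of $\phi$, $\mathcal G$ generates a nondegenerate diffusion on the circle. Put $\gamma(\phi)=\gamma_z+8\gamma_x\cos^2\phi$ and $\Omega(\phi)=\delta+2\sqrt2\,\tilde g\cos\phi$. The stationary probability density is

$$p(\phi)\propto\frac1{\sqrt{\gamma(\phi)}}\int_\phi^{\phi+2\pi}\frac{d\phi'}{\sqrt{\gamma(\phi')}}\exp\Big(-\int_\phi^{\phi'}\frac{2\Omega}{\gamma}\Big).$$

The Lyapunov exponent of $r$ is

$$\Lambda=\int p\,\mathcal G\ln r\,d\phi=\int_0^{2\pi}p(\phi)\big(2\sqrt2\,\tilde g\sin\phi+4\gamma_x\cos^2\phi\big)d\phi.\tag{9}$$

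On functions $r^\zeta u(\phi)$, $\mathcal G$ acts as an analytic family of elliptic operators on the circle. At $\zeta=0$, the eigenvalue $0$ is simple and isolated. Analytic perturbation theory [12] gives, for small complex $\zeta$,

$$\mathcal G(r^\zeta u_\zeta)=\mu(\zeta)\,r^\zeta u_\zeta,\qquad \mu(\zeta)=\Lambda\zeta+\tfrac12\sigma^2\zeta^2+O(\zeta^3).\tag{10}$$

Here $u_\zeta=1+O(\zeta)$ is analytic in every $C^k$ norm, and both $u_\zeta$ and $\mu$ are real for real $\zeta$.

Define $\Gamma(Z)=\gamma_x(\mathcal VZ)^2+\gamma_z(\partial_\phi Z)^2$. The first two orders of (10) give

$$\mathcal GZ=\Lambda,\qquad \sigma^2=\int p\,\Gamma(Z)\,d\phi,\qquad Z=\ln r+\partial_\zeta u_\zeta|_{\zeta=0}.\tag{11}$$

For any function of the form $\pm\ln r+k(\phi)$, $\Gamma$ cannot vanish identically. Hence $\sigma>0$.

Positivity of $\Lambda$ follows from a Fisher information identity of the type in Ref. [13]. Let $\mathcal G^\dagger$ be $\mathcal G$ with $\delta$ and $\tilde g$ reversed in sign. Stationarity of $p$ reads $\mathcal G^\dagger(p/r)=0$. For $\psi=\ln(p/r)$ we therefore have $\mathcal G^\dagger\psi=-\Gamma(\psi)/2$. Also $\int p\,\mathcal G\psi=-\Lambda$, and integration by parts gives $\int p\,(\mathcal G+\mathcal G^\dagger)\psi=-\int p\,\Gamma(\psi)$. Thus

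$$\Lambda=\tfrac12\int p\,\Gamma(\psi)\,d\phi>0.\tag{12}$$

We now return to finite $N$. For $F=\sum_jF_j(r)e^{ij\phi}$, define the matrix $\operatorname{Op}(F)_{n+j,n}=F_j(n+1)$. We write $A=\mathcal O(w)$ if

$$|A_{n+j,n}|\le C_M\,w(r)\,(1+|j|)^{-M}\quad\text{for all }M .$$

The weights $w$ will be positive combinations of powers $r^k$ with $|k|\le3$. For $\rho\ge0$, the inequality $2|\rho_{nn'}|\le\rho_{nn}+\rho_{n'n'}$ shows that $A=\mathcal O(w)$ implies $|\operatorname{tr}\rho A|\le C\operatorname{tr}\rho w$.

**Lemma 4.** Let $w$ be a positive multiple of $r^k$ with $|k|\le1$. Let $F$ be smooth and constant for $r\ge d/2$. Suppose $|(r\partial_r)^a\partial_\phi^bF|\le C_{ab}w$ whenever $a+b\ge1$. Then

$$\mathcal L\operatorname{Op}(F)-\operatorname{Op}(\mathcal GF)=\mathcal O\big(w\,(q+1/r)\big).$$

*Proof.* Column $n$ of the left side involves $F$ only within distance $2$ of $r$. It vanishes for $r>d/2+2$. Since both generators annihilate constants, we may subtract the number $F_0(r)$ from $F$ when estimating that column. All the Fourier coefficients involved are then at most $C_Mw(1+|j|)^{-M}$.

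If $r\le20$ or $|j|>r/4$, then $r\le C(1+|j|)$. The relevant entries of $X$ and differences of $h$ are also at most $C(1+|j|)$. The rapid decay in $j$ then gives the claim.

For the other entries, regard $x_n$ as a function $x(r)$. All its arguments below lie in $[1,3d/4]$. There, by (2), $x(r)/r-\sqrt2$ and its derivatives under $r\partial_r$ are $O(q+1/r)$. The entry $(n+j,n)$ of $i[X,\operatorname{Op}F]$ is exactly

$$i\big[x(r+j-1)F_{j-1}(r)-x(r)F_{j-1}(r+1)+x(r+j)F_{j+1}(r)-x(r-1)F_{j+1}(r-1)\big].$$

Taylor's formula turns this into

$$i\sqrt2\,\big[(j-1)F_{j-1}+(j+1)F_{j+1}-rF_{j-1}'+rF_{j+1}'\big]=(\mathcal VF)_j$$

plus a remainder. The remainder and its derivatives under $r\partial_r$ are at most $C_Mw(q+1/r)(1+|j|)^{-M}$. The formula can thus be applied a second time, which gives $\mathcal V^2F$ with an error of the same size.

Finally, $i[n,\cdot]$ acts exactly as $\partial_\phi$. By (3), $i[h,\cdot]$ acts as $\delta\partial_\phi$ with error $\mathcal O(wq)$. $\blacksquare$

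Fix a smooth function $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Define

$$W_\zeta=\operatorname{Op}\big(1+\chi(q)(q^\zeta u_\zeta-1)\big).$$

Apply Lemma 4 with $w=|\zeta|q^{\operatorname{Re}\zeta}$. For $q\le1/4$, the symbol satisfies (10) exactly. For $q\ge1/4$, it equals $1+O(\zeta)$, and its derivatives are $O(\zeta)$. Hence

$$R_\zeta:=\mathcal LW_\zeta-\mu(\zeta)W_\zeta=\mathcal O\big(|\zeta|q^{\operatorname{Re}\zeta}(q+1/r)\big),\qquad W_\zeta-q^\zeta=\mathcal O\big(|\zeta|q^{\operatorname{Re}\zeta}\big).\tag{13}$$

#### 2. Dynamics of the Bloch vector

To isolate the part of the state that has not left the pole, define the auxiliary absorbing evolution

$$\dot{\tilde\rho}=\mathcal L^*\tilde\rho-\tfrac12\{q^2,\tilde\rho\},\qquad\tilde\rho_0=\rho_0 .$$

It preserves positivity. Write $\langle\!\langle A\rangle\!\rangle_t=\operatorname{tr}\tilde\rho_tA$, $S=\langle\!\langle1\rangle\!\rangle$ and $f=-\dot S=\langle\!\langle q^2\rangle\!\rangle$.

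Split a Hermitian $A$ into a multiple of the identity and a traceless part $A'$. Since $\operatorname{tr}q^2\ge d/3$, we have $\|A\|_2^2\le6\|qA\|_2^2+7\|A'\|_2^2$. Lemma 1 and the absorbing version of (6) then give

$$\|\tilde\rho_t\|_2\le e^{-ct}\|\rho_0\|_2,\qquad\int_t^{t+1}\|[n,\tilde\rho_s]\|_2\,ds\le Ce^{-ct}.\tag{14}$$

In particular, $S$ is the survival function of a random time $\mathcal T\ge0$ with density $f$ and finite mean.

**Lemma 5.** There are $\zeta_0\in(0,1/4]$ and $c>0$ such that, with

$$\beta(t)=\int_0^\infty e^{-c|t-s|}f(s)\,ds+d^{-\zeta_0}e^{-ct},$$

we have

$$\langle\!\langle q^{\zeta_0}\rangle\!\rangle_t\le C\beta(t),\qquad\big\|\rho_t-\tilde\rho_t-(1-S(t))\rho_\infty\big\|_1\le C\beta(t).\tag{15}$$

*Proof.* Take $\zeta_0$ small, so that $\mu(\zeta_0)>0$. By (13), $y=\operatorname{Re}\langle\!\langle W_{\zeta_0}\rangle\!\rangle$ lies within a factor $2$ of $\langle\!\langle q^{\zeta_0}\rangle\!\rangle$. Since $\{q^2,W_{\zeta_0}\}=\mathcal O(q^2)$,

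$$\dot y\ge\mu(\zeta_0)y-C\langle\!\langle q^{1+\zeta_0}\rangle\!\rangle-Cd^{-\zeta_0}\langle\!\langle r^{\zeta_0-1}\rangle\!\rangle-Cf .$$

Use $q^{1+\zeta_0}\le\eta q^{\zeta_0}+q^2/\eta$ with $\eta$ small. Also $\|r^{\zeta_0-1}\|_2\le C$, so (14) gives

$$\dot y\ge cy-Cf-Cd^{-\zeta_0}e^{-ct}.$$

As $y$ is bounded, integration from $t$ to infinity proves the first estimate.

For the second, use Duhamel's formula and $\{q^2,\tilde\rho\}=2q\tilde\rho q+[q,[q,\tilde\rho]]$:

$$\rho_t-\tilde\rho_t-(1-S)\rho_\infty=\int_0^t\big[e^{(t-s)\mathcal L^*}(q\tilde\rho_sq)-f(s)\rho_\infty\big]ds+\frac12\int_0^te^{(t-s)\mathcal L^*}[q,[q,\tilde\rho_s]]\,ds.\tag{16}$$

By Theorem 1, the first integrand has trace norm at most

$$Ce^{-\lambda(t-s)}\big(f(s)\langle\!\langle q\rangle\!\rangle_s\big)^{1/2}\le Ce^{-\lambda(t-s)}\langle\!\langle q^{\zeta_0}\rangle\!\rangle_s .$$

The double commutator is traceless and has Hilbert-Schmidt norm at most $\|[n,\tilde\rho_s]\|_2/d$. By Lemma 1 and (14), the second integral has trace norm at most $Cd^{-1/2}e^{-ct}$. The claim follows after decreasing $c$. $\blacksquare$

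The operators $L_x$, $L_y$ and $L_z-s_z^\infty-1$ are all $\mathcal O(q)$. Lemma 5 therefore gives

$$|s_x(t)|+|s_y(t)|+|s_z(t)-s_z^\infty-S(t)|\le C\beta(t),\qquad\int_0^\infty\beta\,dt\le C.\tag{17}$$

#### 3. Longitudinal and transverse relaxation times

Let $\Phi$ be the standard normal distribution function. Define

$$P(t)=\Big\langle\Phi\Big(\frac{Y-\Lambda t}{\sigma\sqrt{(1+Y)/\Lambda}}\Big)\Big\rangle_0,\qquad\kappa=\big\langle(1+Y)^{-1/2}\big\rangle_0 .$$

**Theorem 2.** For every $N\ge2$ and every initial state,

$$\big|T_z-\langle Y\rangle_0/\Lambda\big|\le C,\qquad T_{x-y}\le C.\tag{18}$$

Moreover, for all $t\ge0$,

$$|s_z(t)-s_z^\infty-P(t)|\le C\kappa,\qquad|D(t)-P(t)|\le C\kappa\ln(2/\kappa).\tag{19}$$

*Proof.* The function $P$ is the survival function of

$$G=Y/\Lambda+\sigma\Lambda^{-3/2}\sqrt{1+Y}\,\xi ,$$

where $Y$ has its initial distribution and $\xi$ is an independent standard normal variable. Thus $|P'|\le C\kappa$. Set $S=1$ for $t<0$, and put $\Psi=S-P$. Then

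$$\hat\Psi(\omega)=\int e^{i\omega t}\Psi\,dt=\frac{\mathbb Ee^{i\omega\mathcal T}-\mathbb Ee^{i\omega G}}{i\omega}.$$

*Step 1: Fourier transform.* For small $\omega$, solve $\mu(\zeta)=-i\omega$. By (10),

$$\zeta(\omega)=-\frac{i\omega}\Lambda+\frac{\sigma^2\omega^2}{2\Lambda^3}+O(\omega^3),$$

so $\operatorname{Re}\zeta\ge c\omega^2$ for real $\omega$. Integrating the derivative of $e^{i\omega t}\langle\!\langle W_\zeta\rangle\!\rangle_t$ gives the exact identity

$$\mathbb Ee^{i\omega\mathcal T}=\langle W_\zeta\rangle_0+\int_0^\infty e^{i\omega t}\big\langle\!\big\langle R_\zeta-\tfrac12\{q^2,W_\zeta-1\}\big\rangle\!\big\rangle_t\,dt .$$

We have $q^\zeta=e^{-\zeta Y}$. Equation (13) and the expansion of $\zeta$ therefore give

$$\big|\langle W_\zeta\rangle_0-\mathbb Ee^{i\omega G}\big|\le C\big\langle(|\omega|+|\omega|^3Y)e^{-2c\omega^2Y}\big\rangle_0\le C|\omega|\langle e^{-c\omega^2Y}\rangle_0 .$$

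The columns of $R_\zeta$ with $r<\sqrt d$ form a matrix that is $\mathcal O(|\omega|d^{-c\omega^2}/r)$. By (14), they contribute at most $C|\omega|d^{-c\omega^2}$ to the integral. This satisfies the same bound, because $Y\le\ln d$.

The other columns of $R_\zeta$, together with the anticommutator, form a matrix $M_\zeta$ analytic in $\zeta$. For all small complex $\zeta$, it is $\mathcal O(|\zeta|q^{1/2})$. Put $k(t,\omega)=\langle\!\langle M_{\zeta(\omega)}\rangle\!\rangle_t/(i\omega)$. Cauchy's estimates and (15) give, for small real $\omega$,

$$\hat\Psi(\omega)=\int_0^\infty e^{i\omega t}k(t,\omega)\,dt+O\big(\langle e^{-c\omega^2Y}\rangle_0\big),\qquad|\partial_\omega^jk|\le C\beta(t)\quad(j\le2).\tag{20}$$

In particular, $|\hat\Psi|\le C$ near $0$. This bound is trivial for the other real $\omega$. At $\omega=0$ it reads $|\mathbb E\mathcal T-\langle Y\rangle_0/\Lambda|\le C$. Since $\mathbb E\mathcal T=\int_0^\infty S\,dt$, Eq. (17) proves (18).

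*Step 2: Uniform error.* Let $M=\sup|\Psi|$. Choose a Schwartz probability density $K$ with $\hat K$ supported in $[-1,1]$, and put $K_\tau(t)=K(t/\tau)/\tau$. We use Esseen's smoothing argument [14].

Choose $a$ so that $K$ has mass at least $3/4$ on $[-a,a]$. Since $S$ is nonincreasing and $|P'|\le C\kappa$, a value of $\Psi$ close to $\pm M$ persists on one side, over a length $2a\tau$, up to $C\tau\kappa$. Centering $K_\tau$ on that interval gives

$$M\le2\sup|\Psi*K_\tau|+C\tau\kappa .$$

For large $\tau$, insert (20) into the inverse Fourier transform. The last term of (20) integrates to $O(\kappa)$. In the first term, integrate twice by parts in $\omega$. This gives

$$|\Psi*K_\tau(t_0)|\le\frac C\tau\int_0^\infty\frac{\beta(t)\,dt}{(1+|t-t_0|/\tau)^2}+C\kappa .$$

The probability that $\mathcal T$ lies in an interval of length $\tau$ is at most $2M+C\tau\kappa$. Also $d^{-\zeta_0}\le C\kappa$. The integral is therefore at most $C(M+\tau\kappa)$, and

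$$M\le CM/\tau+C\tau\kappa .$$

Fixing $\tau$ large gives $M\le C\kappa$. It follows that $\beta\le C\kappa$, and (17) proves the first part of (19).

*Step 3: Trace distance.* By (15), $D(t)$ differs from $\frac12\|\tilde\rho_t-S\rho_\infty\|_1$ by at most $C\kappa$. The latter quantity is at most $S(t)$.

For a lower bound, let $A$ be the observable that gives the probability of surviving a further time $\tau$ under the absorbing evolution. Then $0\le A\le1$ and $\operatorname{tr}A\tilde\rho_t=S(t+\tau)$. By (14), $\operatorname{tr}A\rho_\infty\le e^{-c\tau}$. Hence

$$\tfrac12\|\tilde\rho_t-S\rho_\infty\|_1\ge S(t+\tau)-e^{-c\tau}\ge P(t)-C\kappa(1+\tau)-e^{-c\tau}.$$

Take $\tau=c^{-1}\ln(2/\kappa)$. $\blacksquare$

The estimates (19) are informative for states near the pole, where $\kappa$ is small. For the molecular state $|0\rangle$,

$$T_z=\frac{\ln N}{\Lambda}+O(1),\qquad s_z(t)=\Phi\Big(\frac{\ln N-\Lambda t}{\sigma\sqrt{\ln N/\Lambda}}\Big)+O\Big(\frac1{\sqrt{\ln N}}\Big).\tag{21}$$

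In the MF equations, this state is a fixed point and never relaxes.

## IV. FLUCTUATION-DOMINATED RELAXATION TIME

By (18), the unbounded part of $T_z$ depends only on the initial distribution of the atom number. At a fixed distribution, initial coherences change $T_z$ by at most a constant. We now draw the consequences.

### A. Initial variance

Reference [2] reports that $T_z$ grows with the initial variance. The largest possible growth is as follows.

**Corollary 1.** Fix $-1<s<1$ and $0<\Delta<2(1-s^2)$. As $N\to\infty$,

$$\sup\{T_z:\ s_z(0)=s,\ \Delta_{zz}(0)\le\Delta\}=\frac{\Delta}{\Delta+2(1-s)^2}\,\frac{\ln N}{\Lambda}+O(1),$$

where the error may depend on $s$ and $\Delta$.

*Proof.* Put $A=1-L_z\in[0,2]$, $\bar A=1-s$ and $A_*=\bar A+\Delta/(2\bar A)<2$. The constraints are $\langle A\rangle=\bar A$ and $\langle A^2\rangle\le\bar AA_*$.

Since $q\ge\max(1/d,A/2)$, we have

$$Y\le(1-A/A_*)^2\ln d+O(1).$$

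To check this, use $Y\le\ln d$ for $A\le1/\ln d$. Use $Y\le\ln(2\ln d)$ for $1/\ln d\le A\le A_*/2$, and $Y\le\ln(4/A_*)$ beyond. Averaging gives $\langle Y\rangle\le(1-\bar A/A_*)\ln d+O(1)$.

Conversely, mix $|0\rangle$ with the number state having the largest value $A\le A_*$, with weights fixed by the mean. This mixture satisfies the constraints and gives $|0\rangle$ the weight $1-\bar A/A_*+O(1/N)$. Now apply (18). $\blacksquare$

### B. Higher correlations

**Corollary 2.** For every order $k$ there is a $c_k>0$ with the following property. For all large $N$, some state agrees with $\rho_\infty$ on every product of at most $k$ Bloch operators, and yet has $T_z\ge c_k\ln N/\Lambda-C$.

*Proof.* The diagonal entries of such a product are polynomials in $n$ of degree at most $2k$. Indeed, a closed hopping path crosses each bond an even number of times, and $x_n^2$ is cubic. Paths that leave $[0,J]$ contain the factor $x_{-1}^2=0$ or $x_J^2=0$.

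Let $K$ be the polynomial of degree at most $2k$ such that $d^{-1}\sum_nK(n)g(n)=g(0)$ for every polynomial $g$ of degree at most $2k$. The Gram matrix of the monomials $(n/J)^i$ tends to the invertible Hilbert matrix. Hence $|K(n)|\le1/c_k$ on $[0,J]$ for all large $N$. The state

$$\rho_0=c_k|0\rangle\langle0|+\frac1d\sum_n\big(1-c_kK(n)\big)|n\rangle\langle n|$$

has the required moments, and $\langle Y\rangle_0\ge c_k\ln d$. Apply (18). $\blacksquare$

A closure of the BBGKY hierarchy at order $k$ receives identical initial data for this state and for equilibrium, where $T_z=0$. Its error in $T_z$ therefore diverges with $N$ for at least one of the two. This holds for every closure rule.

### C. Cutoff

**Corollary 3.** Let $t_N(x)=\ln N/\Lambda+x\sigma\Lambda^{-3/2}\sqrt{\ln N}$. For every real $x$,

$$\lim_{N\to\infty}\ \max_{\rho_0}D\big(t_N(x)\big)=\Phi(-x).$$

*Proof.* The lower bound is (19) for $|0\rangle$.

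For the upper bound, let $1\le\tau\le t$. The first integrand in (16) has trace norm at most $2f(s)$, and also at most $Ce^{-\lambda(t-s)}$. Use the first bound for $s>t-\tau$ and the second for earlier times. This gives

$$D(t)\le S(t-\tau)+Ce^{-\lambda\tau}+Cd^{-1/2}.$$

Let $g$ be a smooth step that rises from $0$ to $1$ on $[t-2\tau,t-\tau]$. Since $|\hat\Psi|\le C$,

$$|\mathbb Eg(\mathcal T)-\mathbb Eg(G)|=\Big|\int g'\Psi\,dt\Big|\le C\|\widehat{g'}\|_1\le C/\tau .$$

Thus $S(t-\tau)\le P(t-2\tau)+C/\tau$. At nonnegative times, the argument of $\Phi$ in $P$ increases with $Y$, and $Y\le\ln d$. Take $\tau=(\ln N)^{1/4}$ and let $N\to\infty$. $\blacksquare$

### D. Weak noise

Suppose $\delta^2>8\tilde g^2$, so that the molecular pole is stable without noise. Then $\Omega$ does not vanish, and the noiseless part of $\mathcal G$ annihilates $Z_0=\ln(r|\Omega|)$.

Let $p_0\propto1/|\Omega|$ be a probability density. For a smooth $k(\phi)$, the equation $\Omega v'=k-\int p_0k$ has a periodic solution. Stationarity of $p$ then gives $\int pk=\int p_0k+O(\gamma_x+\gamma_z)$.

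We apply this to $\Lambda=\int p\,\mathcal GZ_0$ and integrate by parts as in (12). The leading term is $\frac12\int p_0\Gamma(Z_0)$, where $\Gamma(Z_0)=8(\gamma_x\delta^2+\gamma_z\tilde g^2)\sin^2\phi/\Omega^2$. Evaluating the integral gives

$$\Lambda=\frac{2(\gamma_x\delta^2+\gamma_z\tilde g^2)}{\delta^2-8\tilde g^2}+O\big((\gamma_x+\gamma_z)^2\big).\tag{22}$$

The noise thus produces a logarithmic escape even where the noiseless instability of Ref. [5] is absent.

Reference [2] uses $c_1=c_2=-1.5$, $\tilde g=0.2$, $\gamma_x=0.02$ and $\gamma_z=0.2$, so that $\delta=-4.5$. The leading term of (22) is then $0.041$. To this accuracy, the molecular state has $T_z\sim24\ln N$, whereas the MF time $1/(4\gamma_x)$ is $12.5$ for all $N$.

## V. SUMMARY AND CONCLUSION

We have derived the relaxation law of the noisy atom-molecule condensate without truncating the BBGKY hierarchy. The state splits into a part that is still near the molecular pole and a part that is already in equilibrium, with a remainder whose time integral is bounded.

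The escape from the pole is governed by the two numbers $\Lambda$ and $\sigma$ of Eqs. (9) and (11). They fix the longitudinal time up to a bounded term, the error-function profile of the imbalance, and the cutoff in trace distance. The transverse time stays bounded. Initial fluctuations can delay relaxation by a time of order $\ln N$, and no finite set of polynomial moments determines this delay.

These results concern the two-mode model without particle loss, with both noises present. The constants in the error bounds are independent of $N$, but we have not optimized them, and the proof makes them large. The bounded correction to $T_z$ and the best final decay rate in (8) are not determined here.
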